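\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fully localised hydroelastic waves]{Fully localised hydroelastic waves\\ and the critical speed}
\author{Claude}
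\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Euler equations beneath a nonlinear elastic ice sheet have solitary waves which decay in all horizontal directions. They exist at every speed slightly below the critical speed if the depth is less than $d_*\approx233.4$ flexural lengths, on still water and on weak helical currents. The threshold is sharp for small waves. In deeper water we show that a small moving load has a steady decaying response up to and including the critical speed, where linear theory gives an infinite deflection. For a load of size $\tau$ the deflection at that speed is of exact order $\tau\log(1/\tau)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The waves which a vehicle generates on floating ice are three-dimensional. They are largest when the vehicle travels near the least phase speed of linear waves, the \emph{critical speed}~\cite{SHKL}. This paper concerns the steady localised waves near that speed, both free and forced.

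We consider an ideal fluid of unit density in
\[
\Omega_\eta:=\{(x,z)\in\R^2\times\R\,:\,-d<z<\eta(x)\},\qquad 0<d\le\infty .
\]
The ice is described by the Cosserat model of Plotnikov and Toland \cite{PT}, without inertia, stretching or pre-stress. It exerts the pressure $\alpha\cH(\eta)$ on the water, where $\alpha>0$ and
\[
\cH(\eta):=2\Delta_\Sigma H+4H(H^2-K).
\]
Here $H$, $K$, $\Delta_\Sigma$ are the mean curvature, the Gauss curvature and the Laplace--Beltrami operator of the surface $\{z=\eta\}$. The operator $\cH$ is the $L^2$-gradient of the bending energy
\[
B(\eta):=\frac12\int_{\R^2}\Big(\dv\frac{\nabla\eta}{\omega}\Big)^2\omega\dd x,\qquad \omega:=(1+|\nabla\eta|^2)^{1/2}.
\]
With $g$ the acceleration of gravity, we measure lengths in units of the flexural length $\ell:=(\alpha/g)^{1/4}$ and times in units of $(\ell/g)^{1/2}$, so that $\alpha=g=1$.

In the frame of the wave, the undisturbed water has velocity $cU(z)$, where $c>0$ and
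\[
U(z):=(\cos\gamma z,-\sin\gamma z,0).
\]
The case $\gamma=0$ describes a wave of speed $c$ on still water. For $\gamma\ne0$ the current turns with depth and has nonzero vorticity. If $d=\infty$ we always take $\gamma=0$. Writing $c\bv$ for the velocity and $P(x)$ for a load which travels with the wave, we study the system
\begin{equation}\label{PB}
\left.
\begin{aligned}
\curl\bv=\gamma\bv,\quad \dv\bv&=0&&\text{in $\Omega_\eta$},\\
\bv\cdot n&=0&&\text{on $\p\Omega_\eta$},\\
\cH(\eta)+\eta+P&=\tfrac12c^2(1-|\bv|^2)&&\text{on $z=\eta(x)$}.
\end{aligned}
\right\}
\end{equation}
Its solutions satisfy the steady Euler equations with pressure $\frac12c^2(1-|\bv|^2)-z$. A \emph{localised wave} is a smooth solution with $\inf\eta>-d$ such that $\eta$ and $\bv-U$ tend to zero at infinity. It has \emph{finite energy} if $\eta\in H^4(\R^2)$ and $\bv-U\in L^2(\Omega_\eta)$. A \emph{lump} is a localised wave of finite energy with $P=0$ and $\eta\ne0$.

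Set $f(s):=s\coth(ds)$, with $f(s):=s$ if $d=\infty$. The linearisation of \eqref{PB} has the symbol
\begin{equation}\label{symb}
\Lambda_c(k):=1+|k|^4-c^2\mu(k),\qquad \mu(k):=\frac{k_1^2f\big(\sqrt{|k|^2-\gamma^2}\big)+\gamma k_1k_2}{|k|^2}.
\end{equation}
The critical speed $c_*$ is the largest $c$ for which $\Lambda_c\ge0$. For small $\gamma$, the function $\Lambda_{c_*}$ vanishes at exactly two points $\pm k_*$, see Lemma~\ref{L:disp}.

Most of the existence theory for this model is two-dimensional. Periodic waves were obtained by Toland \cite{T} and, for general vorticity, by Matioc and P\u ar\u au \cite{MP}, whose paper is our starting point. Solitary waves were constructed by Groves, Hewer and Wahl\'en \cite{GHW} and by Ahmad and Groves \cite{AG}. In three dimensions, doubly periodic waves were found in \cite{AGN}. Hydroelastic lumps were predicted by Milewski and Wang \cite{MW} from a Davey--Stewartson approximation and have been computed in \cite{TPVM,MeW}, but we know of no proof that they exist. For capillary-gravity waves such proofs are available \cite{GS,BGSW,BGW18,BGW22}, and Groves and Wahl\'en \cite{GW} have treated helical currents when the surface tension is strong.

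A second question concerns moving loads. In linear theory the steady deflection becomes infinite as $c\nearrow c_*$, and a load started at the critical speed produces a deflection which grows in time \cite{SHKL,NWHM}. P\u ar\u au and Dias \cite{PD} argued, from a two-dimensional amplitude equation for a different plate model, that nonlinearity removes this resonance in deep water. Three-dimensional computations appear in \cite{PV,TPVM}.

Both questions are governed by one number
\[
d_*\in(233,234),
\]
which is defined in Lemma~\ref{L:sign}. Our main results are the following.

\begin{thm}\label{MT1}
Let $0<d<d_*$. There are constants $\gamma_0,\e_0,C>0$ such that, for all $|\gamma|\le\gamma_0$ and $0<\e\le\e_0$, problem \eqref{PB} has a lump with speed $c=c_*\sqrt{1-\e^2}$. Its profile is a wave packet $\eta=\re(Ae^{ik_*\cdot x})+w$ with
\[
\|A\|_{L^2}+\e^{-1}\|\nabla A\|_{L^2}+\e^{-1}\|w\|_{H^4}\le C,
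\]
and
\[
\|\eta\|_{W^{4,4}}\le C\e^{1/2},\qquad \|\eta\|_{L^\infty}\le C\e|\log\e|^{1/2},\qquad \|\eta\|_{L^2}\ge C^{-1}.
\]
\end{thm}

For a real Schwartz function $P$ we write $[P]:=\|P\|_{L^1}+\|P\|_{L^4}$.

\begin{thm}\label{MT2}
Let $d_*<d\le\infty$. There are constants $\gamma_0,\rho_0,C>0$ such that the following holds for all $|\gamma|\le\gamma_0$ and all $0<c\le c_*$.
\begin{itemize}
\item[(i)] There is no lump with $\|\eta\|_{W^{4,4}}\le\rho_0$.
\item[(ii)] For each load with $0<[P]\le\rho_0$, problem \eqref{PB} has a localised wave with
\begin{equation}\label{plog}
\|\eta\|_{L^\infty}\le C\,[P]\log(1/[P]).
\end{equation}
It has finite energy if $c<c_*$.
\item[(iii)] Let $c=c_*$ and $P=\tau P_0$, where $\widehat{P_0}(k_*)\ne0$. For small $\tau>0$, the wave constructed in {\rm(ii)} satisfies $\|\eta\|_{L^\infty}\ge\varkappa\,\tau\log(1/\tau)$, with $\varkappa>0$ independent of~$\tau$.
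\end{itemize}
\end{thm}

\begin{rem}\phantom{A}
\begin{itemize}
\item[(i)] For ice with $\ell=20$\,m, Theorem~\ref{MT1} covers all depths up to $4.6$\,km. The threshold agrees with the value found numerically in \cite{MW} and \cite[Remark~2]{GHW} for the change of type of the nonlinear Schr\"odinger equation.
\item[(ii)] The linear response $\eta=-\Lambda_c^{-1}P$ satisfies $-\int P\eta\dd x=\int|\widehat P|^2\Lambda_c^{-1}\dd k$. If $\widehat P(k_*)\neq0$, this diverges as $c\nearrow c_*$. The uniform bound \eqref{plog} is therefore a nonlinear effect. A conditional version for loads started from rest is given in Remark~\ref{R:dyn}.
\item[(iii)] The results concern small waves. We do not decide whether lumps of finite amplitude exist for $d\ge d_*$, and we do not study the stability of lumps. The vorticity is restricted to weak helical currents.
\end{itemize}
\end{rem}

The idea of a variational reduction to a Davey--Stewartson functional is due to Buffoni, Groves and Wahl\'en \cite{BGW18}. We carry it out in $L^4$. Wave packets are small in this space although their $L^2$-norm is not, and the $L^4$-norm is the one that the quartic part of the energy controls. The resulting estimates are uniform up to $c=c_*$, where the quadratic part of the energy no longer controls the $L^2$-norm. This lets us derive both theorems from a single expansion.

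\medskip
\noindent{Outline:} In Section~\ref{Sec:2} we rewrite \eqref{PB} as a variational equation for $\eta$. In Section~\ref{Sec:3} we reduce it to frequencies near $\pm k_*$ and determine the sign of the quartic term. The theorems are proved in Section~\ref{Sec:4}.

\section{An equivalent formulation of the hydroelastic waves problem}\label{Sec:2}

The depth is fixed, $|\gamma|$ is small, and $0<c\le c_*$. We put $\e^2:=1-c^2/c_*^2$. Constants, including those implied by $\lesssim$ and $\simeq$, depend only on $d$ unless stated otherwise. We write $\|\cdot\|_r$ for the $L^r$-norm and $\la\cdot,\cdot\ra$ for the $L^2$-pairing, and we use the unitary Fourier transform. Moreover,
\[
\|\eta\|:=\|\eta\|_{W^{4,4}(\R^2)},\qquad \bX:=W^{4,4}(\R^2)\cap H^4(\R^2).
\]

\subsection{The dispersion relation}
Let $c_0$ be the critical speed for $\gamma=0$, and let $e_1$ be the first unit vector.

\begin{lemma}\label{L:disp}
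We have $c_0^2<d$, and there is $k_0>0$ with the following property. For small $\gamma$, the zeros of $\Lambda_{c_*}$ are two points $\pm k_*$, and $|k_*-k_0e_1|+|c_*-c_0|\lesssim|\gamma|$. With $\delta:=k_0/5$, $S_\pm:=\pm k_*+[-\delta,\delta]^2$ and $S:=S_+\cup S_-$, we have
\begin{equation}\label{Lam}
\Lambda_c(k)\simeq\e^2+|k\mp k_*|^2\quad\text{on $S_\pm$},\qquad \Lambda_c(k)\simeq1+|k|^4\quad\text{outside $S$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=0$. Then $c_0^2=\inf_{s>0}(1+s^4)/f(s)$. Since $f(s)=1/d+ds^2/3+O(s^4)$ for $d<\infty$, the infimum is less than $d$ and is attained at some $k_0>0$. This is also true for $d=\infty$. The function $f$ is concave in $s^2$; for $d<\infty$ this follows from
\[
df(s)=1+\sum_{n\ge1}\frac{2d^2s^2}{d^2s^2+n^2\pi^2}.
\]
Hence $1+s^4-c_0^2f(s)$ is uniformly convex in $s^2$, and $k_0$ is its only zero and is a nondegenerate minimum. Now
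\[
\Lambda_{c_0}(k)=\big(1+|k|^4-c_0^2f(|k|)\big)+c_0^2\,k_2^2f(|k|)/|k|^2 .
\]
Thus the even function $\mu/(1+|k|^4)$ has nondegenerate maxima at $\pm k_0e_1$ and stays below a smaller constant outside any neighbourhood of these points. For $\gamma\neq0$, the symbol $\mu$ changes by $O(\gamma)$ uniformly, and it is smooth in $(k,\gamma)$ near $\pm k_0e_1$. The implicit function theorem gives the claims for $c=c_*$. For the other speeds use $\Lambda_c=\e^2(1+|k|^4)+(1-\e^2)\Lambda_{c_*}$.
\end{proof}

\subsection{The flux formulation}
Fix a smooth $\chi:(-d,0]\to[0,1]$ with $\chi(0)=1$ and compact support in $(-d,0]$. For small $\|\eta\|$, the map
\[
\Phi(x,s):=(x,s+\sigma),\qquad \sigma(x,s):=\chi(s)\eta(x),
\]
is a diffeomorphism of $\Omega_0$ onto $\Omega_\eta$. Define $q$ and $p$ by
\[
\bv\circ\Phi=\frac{D\Phi\,q}{1+\sigma_s},\qquad q=U(s)+p,
\]
and set
\[
M(\eta):=\frac{D\Phi^\top D\Phi}{1+\sigma_s}
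=\begin{pmatrix}(1+\sigma_s)^{-1}({\rm Id}+\nabla_x\sigma\otimes\nabla_x\sigma)&\nabla_x\sigma\\ \nabla_x\sigma^\top&1+\sigma_s\end{pmatrix}.
\]
The first two lines of \eqref{PB} say that $p$ is divergence-free and tangent to $\p\Omega_0$, and that $\curl(Mq)=\gamma q$.

Let $\bP$ be the Helmholtz projection of $\Omega_0$ onto divergence-free tangential fields. It is bounded on $L^r(\Omega_0)$ for $1<r<\infty$, and its kernel consists of the gradients. Indeed, after reflection in the boundary it is the multiplier ${\rm Id}-\xi\otimes\xi/|\xi|^2$; see also \cite{F}. For $d<\infty$ put
\[
Tp:=\int_{-d}^s(p_2,-p_1,0)\dd s'.
\]
For $p$ in the range of $\bP$ we have $\curl Tp=p$. Moreover, $T$ is symmetric on the range of $\bP$ in $L^2$. To see this, note that $Tp$ vanishes at $s=-d$ and is a planar gradient at $s=0$, so that integration by parts produces no boundary term.

Since $\curl U=\gamma U$, the equation for $q$ says that $(M-{\rm Id})q+p-\gamma Tp$ is a gradient. The first two lines of \eqref{PB} are therefore equivalent, for $p\in L^2$ or $p\in L^4$, to
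\begin{equation}\label{fix}
p=-\cP\big[(M-{\rm Id})(U+p)\big],\qquad \cP:=(1-\gamma\bP T)^{-1}\bP .
\end{equation}
Equation \eqref{fix} is the condition that
\begin{equation}\label{L}
L(\eta):=\frac12\int_{\Omega_0}\big[q\cdot(M-{\rm Id})q+\sigma_s+p\cdot(p-\gamma Tp)\big]\dd x\dd s
\end{equation}
be stationary with respect to $p$. The term $\sigma_s$ cancels the linear part of $U\cdot(M-{\rm Id})U$, so that the integrand is at least quadratic in $(\eta,p)$. This is a version of the variational principles for Beltrami flows in \cite{LW,GH}. We set
\[
J(\eta):=B(\eta)+\tfrac12\|\eta\|_2^2-c^2L(\eta)+\la P,\eta\ra .
\]

\begin{lemma}\label{L:series}
There is $\rho_1>0$ such that the following holds for $\|\eta\|<\rho_1$.
\begin{itemize}
\item[(i)] Equation \eqref{fix} has a unique solution $p\in L^4$, and $\|p\|_4+\|p\|_{C^1}\lesssim\|\eta\|$. If $\eta\in\bX$, then $p\in L^2$, and it is the only solution in $L^2$.
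\item[(ii)] The last equation of \eqref{PB} reads
\begin{equation}\label{Eq}
\Lambda_c\eta+N(\eta)+P=0,\qquad N(\eta)=\sum_{n\ge2}N_n(\eta),
\end{equation}
where $N_n(\eta)=N_n(\eta,\dots,\eta)$ and the $N_n$ are symmetric $n$-linear maps with
\begin{equation}\label{Nn}
\|N_n(\eta_1,\dots,\eta_n)\|_r\le C^n\prod_{j=1}^n\|\eta_j\|\qquad\text{for $r\in\{\tfrac43,2,4\}$ and $n\ge4/r$}.
\end{equation}
In these norms each $N_n$ is Lipschitz continuous in $(c,\gamma)$.
\item[(iii)] On $\{\eta\in\bX:\|\eta\|<\rho_1\}$ the functional $J$ is smooth, and its $L^2$-gradient is the left-hand side of \eqref{Eq}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_r:=L^r((-d,0);W^{3,r}(\R^2))$. The operator $\cP$ commutes with horizontal translations. For small $\gamma$ it is thus bounded on $Z_r$, $r\in\{\frac43,2,4\}$, and analytic in $\gamma$. We use the product estimates
\begin{equation}\label{prod}
\|ab\|_{W^{3,r}}\lesssim\|a\|_{W^{3,4}}\|b\|_{W^{3,r'}},\qquad (r,r')\in\{(4,4),(2,4),(\tfrac43,2)\}.
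\end{equation}
Expand $M-{\rm Id}=\sum_{j\ge1}M_j$ in powers of $\eta$. All $M_j$ are supported in $\R^2\times\operatorname{supp}\chi$. By the first case of \eqref{prod}, the Neumann series for \eqref{fix} converges in $Z_4$ and gives $p=\sum_{n\ge1}p^{(n)}$, where
\[
p^{(n)}=-\cP\Big[M_nU+\sum_{0<j<n}M_jp^{(n-j)}\Big].
\]
For $n\ge2$, each term in the bracket is a product of two factors of class $L^4$. For $n\ge3$, it is a product of a factor of class $L^4$ and a factor of class $L^2$. Hence $\|p^{(n)}\|_{Z_r}\le C^n\|\eta\|^n$ whenever $n\ge4/r$, and the same bound holds for the associated multilinear maps. If $\eta\in\bX$, then also $p^{(1)}\in Z_2$. Uniqueness in $L^2$ and in $L^4$ holds because $\|M-{\rm Id}\|_\infty$ is small.

The equations $\dv q=0$ and $\curl(Mq)=\gamma q$ express $\p_sp$ in terms of $p$ and $\nabla_xp$. They give $\p_sp\in L^4((-d,0);W^{2,4}(\R^2))$, with norm $\lesssim\|\eta\|$. So $p$ and $\nabla_xp$ are bounded and continuous, and then so is $\p_sp$. This proves (i).

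Let $v\in C_c^\infty(\R^2)$, and define the vector field $\xi$ on $\Omega_\eta$ by $\xi\circ\Phi=(0,0,\chi v)$. A change of variables gives
\[
\frac12\int_{\Omega_0}q\cdot M'(\eta)[v]q=\int_{\Omega_\eta}\big(\bv\otimes\bv-\tfrac12|\bv|^2{\rm Id}\big):\nabla\xi .
\]
The tensor on the right has divergence $\curl\bv\times\bv=0$, and $\bv\cdot n=0$. Hence
\begin{equation}\label{Had}
\frac12\int_{\Omega_0}\big(q\cdot M'(\eta)[v]q+\chi'v\big)=\int_{\R^2}F(\eta)v\dd x,\qquad F(\eta):=\tfrac12(1-|\bv|^2)\big|_{z=\eta}.
\end{equation}
Since \eqref{L} is stationary in $p$, this shows that $L'=F$ on $\bX$, which proves (iii).

By \eqref{Had}, $F(\eta)$ is a sum of integrals over $s\in\operatorname{supp}\chi$ and of first horizontal derivatives of such integrals. The integrands are analytic in $(\sigma_s,\nabla_x\sigma)$ and polynomials of degree at most two in $p$. Therefore \eqref{prod} yields \eqref{Nn} for the terms of $F$ of degree $n\ge2$. The expression $\cH(\eta)-\Delta^2\eta$ is a sum of terms
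\[
a(\nabla\eta)\nabla^4\eta,\qquad a(\nabla\eta)\nabla^2\eta\nabla^3\eta,\qquad a(\nabla\eta)(\nabla^2\eta)^3,
\]
with $a$ analytic, and each term has degree at least three. All factors lie in $L^4$, and all but at most one lie in $L^\infty$. So \eqref{Nn} holds for these terms as well. The dependence on $(c,\gamma)$ enters only through $c^2$, $U$ and $\cP$.

It remains to identify the linear part of $F$. The Fourier transform $W$ of the linearised vertical velocity solves $W''=(|k|^2-\gamma^2)W$, $W(-d)=0$, $W(0)=ik_1\widehat\eta$. The divergence equation and the third component of the curl equation show that the first component of the velocity perturbation is $i(k_1W'+\gamma k_2W)/|k|^2$. At $z=0$ this equals $-\mu\widehat\eta$. As $|U|\equiv1$, the linear part of $F$ is the multiplier $\mu$.
\end{proof}

\begin{lemma}\label{L:limit}
Suppose that $\|\eta_n\|\le\rho_1/2$ and $\Lambda_c\eta_n+N(\eta_n)+P\to0$ in $L^2$. Then a subsequence converges weakly in $W^{4,4}$ to the profile $\eta$ of a localised wave. If $(\eta_n)$ is bounded in $H^4$, this wave has finite energy.
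\end{lemma}

\begin{proof}
Along a subsequence, $\eta_n\to\eta$ weakly in $W^{4,4}$ and in $C^3_{\rm loc}$. By Lemma~\ref{L:series}(i), we may assume that the solutions $p_n$ of \eqref{fix} converge weakly in $L^4$ and locally uniformly up to the boundary. The operator $\cP$ is weakly continuous, so the limit is the solution of \eqref{fix} belonging to $\eta$. Thus $F(\eta_n)\to F(\eta)$ locally uniformly. Since $\cH$ is linear in the fourth derivatives, $\cH(\eta_n)\rightharpoonup\cH(\eta)$. Hence \eqref{PB} holds.

Smoothness follows by applying Schauder estimates alternately to the div--curl system and to the fourth order elliptic equation for $\eta$. The functions $\eta$ and $p$ are Lipschitz continuous and belong to $L^4$, so they tend to zero at infinity. The last claim follows from Lemma~\ref{L:series}(i).
\end{proof}

\section{Reduction to the critical frequencies}\label{Sec:3}

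\subsection{The reduced functional}
Let $\Pi$ be the Fourier multiplier given by the indicator function of $S$. As $S$ consists of two squares, $\Pi$ is bounded on $L^r$ for $1<r<\infty$. Add to $\Lambda_c$ an even nonnegative bump function which is supported in $S$ and positive at $\pm k_*$. Then \eqref{Lam} and Mikhlin's theorem show that
\[
R:=(1-\Pi)\Lambda_c^{-1}:L^r\to W^{4,r},\qquad r\in\{2,4\},
\]
is bounded uniformly in $c$ and $\gamma$.

Let $\bE:=\Pi L^2(\R^2;\R)$. Each $u\in\bE$ has a unique representation
\[
u=\re(Ae^{i\theta}),\qquad \theta:=k_*\cdot x,\qquad \operatorname{supp}\widehat A\subset[-\delta,\delta]^2 .
\]
Averaging over the phase, Bernstein's inequality and \eqref{Lam} give
\begin{equation}\label{norms}
\begin{gathered}
\|u\|_2^2=\tfrac12\|A\|_2^2,\qquad \|u\|_4^4=\tfrac38\|A\|_4^4,\qquad \|u\|+\|A\|_\infty\lesssim\|u\|_4\lesssim\|u\|_2,\\
\la\Lambda_cu,u\ra\simeq\e^2\|A\|_2^2+\|\nabla A\|_2^2 .
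\end{gathered}
\end{equation}
We put
\[
\cE(u):=\la\Lambda_cu,u\ra+\|u\|_4^4 .
\]
We shall need the following variant of the Brezis--Gallou\"et inequality \cite{BG}:
\begin{equation}\label{BG}
\|u\|_\infty^2\lesssim\cE(u)\log\big(2+1/\cE(u)\big).
\end{equation}
To prove it, split $A$ smoothly at frequency $t$. The low part is bounded by $Ct^{1/2}\|A\|_4$, by Bernstein's inequality. The high part is bounded by $C(\log(2+1/t))^{1/2}\|\nabla A\|_2$, by the Cauchy--Schwarz inequality in Fourier space. Now take $t=\cE(u)^{1/2}$.

For $\eta\in\bX$ write $\eta=u+w$ with $u=\Pi\eta$. The part of \eqref{Eq} with frequencies outside $S$ is
\begin{equation}\label{w}
w=-R\big(N(u+w)+P\big).
\end{equation}
The spectrum of $N_2(u)$ lies in $S+S$, and this set is disjoint from $S$. We may therefore define the quartic form
\[
Q(u):=\tfrac14\la N_3(u),u\ra-\tfrac12\la N_2(u),\Lambda_c^{-1}N_2(u)\ra .
\]
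By \eqref{Nn}, it satisfies $|Q(u)|\lesssim\|u\|_4^4$.

\begin{prop}\label{P:red}
There are $\rho,\rho_2>0$ such that, for $u\in\bE$ with $\|u\|_4<\rho$ and for $[P]\le\rho$, equation \eqref{w} has a unique solution $w=w(u)$ with $\|w\|\le\rho_2$. It depends smoothly on $u$ as an element of $\bX$, and
\begin{equation}\label{west}
\|w\|+\|w\|_{H^4}\lesssim\|u\|_4^2+[P].
\end{equation}
Set $\eta=u+w(u)$ and $I(u):=J(\eta)$. Then $I'(u)=\Lambda_c\eta+N(\eta)+P$, and
\begin{equation}\label{Iexp}
I(u)=\tfrac12\la\Lambda_cu,u\ra+Q(u)+\la P,u\ra+O\big(\|u\|_4^5+[P]\|u\|_4^2+[P]^2\big).
\end{equation}
If $P=0$, then also
\begin{equation}\label{Nehari}
\la I'(u),u\ra=\la\Lambda_cu,u\ra+4Q(u)+O(\|u\|_4^5).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Nn} with $r=4$, the right-hand side of \eqref{w} is a contraction of a small ball in $W^{4,4}$. The fixed point is smooth in $u$, and $\|w\|\lesssim\|u\|_4^2+[P]$. By \eqref{Nn} with $r=2$, the map $RN$ is smooth from this ball into $H^4$. This gives \eqref{west} and the smoothness in $\bX$. Since $(1-\Pi)J'(\eta)=0$, we have $I'(u)=J'(\eta)$.

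Write $w=w_0+w_1$ with $w_0:=-\Lambda_c^{-1}N_2(u)$. Using \eqref{Nn} with $r=2$ again, we get
\[
\|w_1\|_{H^4}\lesssim\|u\|_4^3+[P].
\]
By Lemma~\ref{L:series}(iii), the forms $\la N_n(\eta_1,\dots,\eta_n),\eta_{n+1}\ra$ are symmetric, and the part of $J$ of degree $n+1\geq3$ is $J_{n+1}(\eta)=\la N_n(\eta),\eta\ra/(n+1)$. As $\la N_2(u),u\ra=0$, it follows that
\begin{align*}
\tfrac12\la\Lambda_cw,w\ra+J_3(u+w)={}&-\tfrac12\la N_2(u),\Lambda_c^{-1}N_2(u)\ra+\tfrac12\la\Lambda_cw_1,w_1\ra\\
&+\la N_2(u,w),w\ra+\tfrac13\la N_2(w),w\ra .
\end{align*}
The last three terms are $O(\|u\|_4^5+[P]^2)$. By \eqref{Nn} with $r=\frac43$, so are $J_4(u+w)-J_4(u)$ and $\sum_{n\ge5}J_n(u+w)$. Finally, $|\la P,w\ra|\lesssim[P](\|u\|_4^2+[P])$. This proves \eqref{Iexp}.

If $P=0$, the same estimates give
\begin{gather*}
\la N_2(u+w),u\ra=2\la N_2(u),w\ra+\la N_2(u,w),w\ra=2\la N_2(u),w_0\ra+O(\|u\|_4^5),\\
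\sum_{n\ge3}\la N_n(u+w),u\ra=\la N_3(u),u\ra+O(\|u\|_4^5),
\end{gather*}
and \eqref{Nehari} follows.
\end{proof}

Since $\Pi$ is bounded on $W^{4,4}$, every sufficiently small solution $\eta\in\bX$ of \eqref{Eq} has the form $u+w(u)$ with $I'(u)=0$.

\subsection{The quartic term}
Let $f_1:=f(k_0)$ and $f_2:=f(2k_0)$, and read $1/d$ as $0$ if $d=\infty$. For $t\in[0,1]$ put
\[
a_0(t):=f_1^2-k_0^2+2f_1t/d,\qquad a_2:=f_1^2+2f_1f_2-3k_0^2,
\]
and
\begin{equation}\label{nu}
\begin{aligned}
\nu(t):={}&5k_0^6+c_0^2\big[2f_1^2(f_2+2t/d)-6k_0^2f_1\big]\\
&+\frac{c_0^4\,a_0(t)^2}{1-c_0^2t/d}+\frac{c_0^4\,a_2^2}{2(1+16k_0^4-c_0^2f_2)} .
\end{aligned}
\end{equation}
Both denominators are positive by Lemma~\ref{L:disp}. Since $f_1\ge k_0$, the function $\nu$ is nondecreasing. Up to a negative factor, $\nu(1)$ is the cubic coefficient in \cite{GHW}. We define the Davey--Stewartson form
\[
Q_0(A):=-\frac1{32}\int_{\R^2}\nu\Big(\frac{k_1^2}{|k|^2}\Big)\,\big|\widehat{|A|^2}(k)\big|^2\dd k .
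\]

\begin{lemma}\label{L:Q}
If $u\in\bE$ and $\|u\|_4\le1$, then $|Q(u)-Q_0(A)|\lesssim(\|u\|_4+|\gamma|)\,\cE(u)$.
\end{lemma}

\begin{proof}
Replacing $(c,\gamma)$ by $(c_0,0)$ in the definition of $Q$, with $u$ unchanged, causes an error $O((\e^2+|\gamma|)\|u\|_4^4)$. This is admissible, because $\e^2\|u\|_4^2\lesssim\la\Lambda_cu,u\ra$ by \eqref{norms}. We may thus compute with $c=c_0$ and with the irrotational functional $L$.

For $\gamma=0$, formula \eqref{L} reduces to
\[
L(\eta)=\tfrac12\|\bv-e_1\|^2_{L^2(\Omega_\eta)}=\tfrac12\la\p_1\eta,G(\eta)^{-1}\p_1\eta\ra,
\]
where $G(\eta)$ is the Dirichlet--Neumann operator. Its first Taylor terms are \cite{CS}
\begin{gather*}
G_0=|D|\tanh(d|D|),\qquad G_1=-\dv\eta\nabla-G_0\eta G_0,\\
G_2=\tfrac12(\Delta\eta^2G_0+G_0\eta^2\Delta)+G_0\eta G_0\eta G_0,
\end{gather*}
where $\eta$ and $\eta^2$ act by multiplication. Let $\eta$ be a Schwartz function with spectrum away from the origin, and set $\psi:=G_0^{-1}\p_1\eta$. The cubic and quartic parts of $L$ are
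\[
L_3=-\tfrac12\la\psi,G_1\psi\ra,\qquad L_4=\tfrac12\la G_1\psi,G_0^{-1}G_1\psi\ra-\tfrac12\la\psi,G_2\psi\ra .
\]
Let $\cK$ be the matrix multiplier $f(|k|)\,k\otimes k/|k|^2$, and let $V:=\cK(\eta e_1)=-\nabla\psi$. Then $G_1\psi=\dv(\eta V)-G_0(\eta\p_1\eta)$, and integration by parts gives
\[
L_3=\frac12\int\eta\big((\p_1\eta)^2-|V|^2\big),\qquad
L_4=\frac12\la\eta V,\cK(\eta V)\ra+\frac12\int\eta^2\,V\cdot\nabla\p_1\eta .
\]
These identities extend to $\bX$ by density. In particular,
\[
L_3'(\eta)=\tfrac12\big((\p_1\eta)^2-|V|^2\big)-\tfrac12\p_1^2(\eta^2)-e_1\cdot\cK(\eta V).
\]
The bending energy has no cubic part, and its quartic part is
\[
B_4=-\frac14\int|\nabla\eta|^2(\Delta\eta)^2-\int\Delta\eta\;\nabla\eta\cdot\nabla^2\eta\,\nabla\eta .
\]
We have to evaluate $Q=B_4-c_0^2L_4-\frac12c_0^4\la L_3',\Lambda_{c_0}^{-1}L_3'\ra$ at $u$.

This is a finite sum of terms $\la m(D)(u_1u_2),u_3u_4\ra$, where $u_j=m_j(D)u$, each $m_j$ is smooth near $S$, and $m$ is bounded on $S+S$. We have
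\[
u_j=\re\big(e^{i\theta}(m_j(k_0e_1)A+r_j+r_j')\big),
\]
where $r_j=(m_j(k_*+D)-m_j(k_*))A$ and $r_j'=(m_j(k_*)-m_j(k_0e_1))A$. Thus
\[
\|r_j\|_2\lesssim\|\nabla A\|_2,\qquad\|r_j\|_\infty\lesssim\|A\|_4,\qquad\|r_j'\|_4\lesssim|\gamma|\|A\|_4 .
\]
Dropping $r_j$ and $r_j'$ changes a product of two factors by $O(e)$ in $L^2$, where
\[
e:=\|A\|_4\|\nabla A\|_2+|\gamma|\|A\|_4^2 .
\]
What remains is a linear combination of $|A|^2$, $A^2e^{2i\theta}$ and its conjugate. The gradients of $|A|^2$ and $A^2$ are $O(e)$ in $L^2$. With an error of the same size, we may therefore replace $m$ by $m(\pm2k_0e_1)$ on the oscillating terms. On $|A|^2$ we may replace it by its radial limit at the origin, from which it differs by $O(|k|)$. With $t=k_1^2/|k|^2$, this limit is $t/d$ for $e_1\cdot\cK e_1$ and $1-c_0^2t/d$ for $\Lambda_{c_0}$. The total error in $Q$ is
\[
O(e\|A\|_4^2)=O\big((\|u\|_4+|\gamma|)\cE(u)\big).
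\]

After these replacements $V$ becomes $f_1ue_1$. Regarding $t$ as a Fourier multiplier, and using that different harmonics are orthogonal, we obtain
\begin{align*}
B_4&\approx-\tfrac5{32}k_0^6\|A\|_4^4,\\
L_4&\approx\tfrac18f_1^2\big\la|A|^2,(t/d)|A|^2\big\ra+\tfrac1{16}(f_1^2f_2-3k_0^2f_1)\|A\|_4^4,\\
L_3'&\approx-\tfrac14a_0(t)|A|^2-\tfrac14a_2\re(A^2e^{2i\theta}).
\end{align*}
Inserting these expressions into $Q$ gives $Q_0(A)$.
\end{proof}

\begin{lemma}\label{L:sign}
There is $d_*\in(233,234)$ such that $\nu(1)>0$ for $d<d_*$ and $\nu(1)<0$ for $d_*<d\le\infty$.
\end{lemma}

\begin{proof}
The numbers $c_0$ and $k_0$ are characterised by
\[
1+k_0^4=c_0^2f(k_0),\qquad 4k_0^3=c_0^2f'(k_0);
\]
these conditions are sufficient by the convexity used in Lemma~\ref{L:disp}. If $d=\infty$, then $k_0^4=\frac13$ and $c_0^2k_0=\frac43$. Hence
\[
\nu(1)=\big(\tfrac53-\tfrac83+\tfrac{32}{33}\big)k_0^2=-\tfrac1{33}k_0^2<0 .
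\]

Let $d<\infty$, and put
\[
y:=k_0d,\qquad \phi:=y\coth y>1,\qquad m:=\phi^2-y^2=y^2/\sinh^2y\in(0,1).
\]
Then $df_1=\phi$, $df_2=2\phi-m/\phi$ and $dk_0f'(k_0)=\phi-m$. Consequently,
\[
c_0^2=\frac{4d}{3\phi+m},\qquad k_0^4=\frac{\phi-m}{3\phi+m},\qquad d=y\Big(\frac{3\phi+m}{\phi-m}\Big)^{1/4}.
\]
As $d$ determines $k_0$, the last formula defines a continuous bijection $y\mapsto d$ of $(0,\infty)$, which is increasing. Substitution in \eqref{nu} shows that $\Theta:=d^3\nu(1)/c_0^2$ equals
\[
\tfrac54(\phi^2-m)(\phi-m)-2\phi^3+4\phi^2+4m\phi+\frac{4(2\phi+m)^2}{3\phi+m-4}+\frac{2(2\phi^2+m)^2}{11\phi-15m+4m/\phi}.
\]
Both denominators are positive, and the second is less than $11\phi$. Since $\frac54-2+\frac8{11}=-\frac1{44}$, we get
\[
\Theta>-\tfrac1{44}\phi^3+\tfrac{11}4\phi^2\ge0\qquad\text{if $\phi\le121$}.
\]
If $\phi\ge121$, then $y>120$ and $m<5y^2e^{-2y}$. In this range
\[
\frac\Theta\phi=-\frac{\phi(\phi-176)}{44}+\frac{16\phi}{3\phi-4}+O(m\phi^2),
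\]
where the error and its $y$-derivative are less than $10^{-50}$ in modulus. The main term exceeds $5$ for $\phi\le176$, and its derivative is less than $-4$ for $\phi\ge176$. It is larger than $0.9$ at $\phi=177.1$ and smaller than $-0.6$ at $\phi=177.5$. So $\Theta$ changes sign exactly once. At the zero, $d$ equals $3^{1/4}\phi$ up to an error less than $10^{-50}$, which gives $233<d_*<233.7$.
\end{proof}

\section{Variational analysis}\label{Sec:4}

\subsection{The case $d<d_*$}
Let $P=0$ and $\e>0$. We equip $\bE$ with the Hilbert norm
\[
|u|_\e:=\e^{-1}\la\Lambda_cu,u\ra^{1/2}.
\]
For fixed $\e$ it is equivalent to the $L^2$-norm, and $\|u\|_2\lesssim|u|_\e$ uniformly in $\e$. By \eqref{norms} and the inequality $\|A\|_4^4\lesssim\|A\|_2^2\|\nabla A\|_2^2$, we have
\begin{equation}\label{GN}
\|u\|_4^4\lesssim\|u\|_2^2\,\la\Lambda_cu,u\ra\lesssim\e^2|u|_\e^4 .
\end{equation}

\begin{lemma}\label{L:PS}
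Let $d<d_*$. There is $R_0>0$ such that, for all sufficiently small $|\gamma|$ and $\e$, there is a sequence $(u_n)$ in $\bE$ with
\[
|u_n|_\e\le R_0,\qquad \liminf_{n\to\infty}|u_n|_\e>0,\qquad I'(u_n)\to0\quad\text{in $L^2$}.
\]
\end{lemma}

\begin{proof}
Take $b\ne0$ with $\widehat b\in C_c^\infty(\R^2)$, and let $b_j(x):=b(x_1,x_2/j)$. By dominated convergence,
\[
j^{-1}Q_0(b_j)\to-\tfrac1{32}\nu(1)\|b\|_4^4<0 .
\]
Fix $a=b_j$ with $Q_0(a)<0$. For small $\e$, the function $u_\e:=\re(\e a(\e x)e^{i\theta})$ belongs to $\bE$. It satisfies $|u_\e|_\e\le C_1$ and $\cE(u_\e)\lesssim\e^2$, and its envelope satisfies $Q_0(\e a(\e\,\cdot))=\e^2Q_0(a)$. By Lemma~\ref{L:Q}, there is $\varkappa>0$ such that
\[
\e^{-2}Q(u_\e)\le-\varkappa
\]
for all small $|\gamma|$ and $\e$. Put
\[
M_0:=1+\max_{t\ge0}\big(\tfrac12C_1^2t^2-\varkappa t^4\big),\qquad R_0^2:=4M_0+2 .
\]

By \eqref{GN}, for small $\e$ the functional $I$ is defined on the ball $|u|_\e\le2R_0$. There \eqref{Iexp} and \eqref{Nehari} give
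\[
\e^{-2}I(u)=\tfrac12|u|_\e^2+\e^{-2}Q(u)+r(u),\qquad |r(u)|+|\la r'(u),u\ra|\lesssim\e^{1/2}.
\]
Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. We define a $C^1$-functional on all of $\bE$ by
\[
\widetilde I(u):=\tfrac12|u|_\e^2+\e^{-2}Q(u)+\zeta(|u|_\e/R_0)\,r(u).
\]
We have $\widetilde I(0)=0$ and $\e^{-2}|Q(u)|\lesssim|u|_\e^4$. Hence there is $t_0>0$ such that $\widetilde I\ge t_0^2/8$ on the sphere $|u|_\e=t_0$ for all small $\e$. Moreover, $\widetilde I(tu_\e)\le M_0$ for $t\ge0$, and $\widetilde I(tu_\e)\to-\infty$ as $t\to\infty$.

The mountain pass theorem without compactness condition \cite[Theorem~1.15]{W} now provides a sequence such that $\widetilde I'(u_n)\to0$ and $\widetilde I(u_n)$ converges to a level in $[t_0^2/8,M_0]$. As $Q$ is homogeneous of degree four,
\[
\tfrac14|u_n|_\e^2=\widetilde I(u_n)-\tfrac14\la\widetilde I'(u_n),u_n\ra+O(\e^{1/2}).
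\]
For small $\e$ and large $n$, this implies $|u_n|_\e<R_0$, so that $\widetilde I=\e^{-2}I$ near $u_n$. Since the level is positive, no subsequence tends to zero.
\end{proof}

\subsection{The case $d>d_*$}
By Lemma~\ref{L:sign} and the monotonicity of $\nu$, we now have $Q_0(A)\ge\frac1{32}|\nu(1)|\|A\|_4^4$. By Lemma~\ref{L:Q} and Proposition~\ref{P:red}, there are $\rho_3\in(0,\rho)$ and $\varkappa>0$ with the following property. For small $|\gamma|$, all $c\le c_*$ and $\|u\|_4\le\rho_3$,
\begin{equation}\label{coer}
\varkappa\,\cE(u)-C[P]^2\le I(u)-\la P,u\ra\le C\cE(u)+C[P]^2,
\end{equation}
and
\begin{equation}\label{coer2}
\la I'(u),u\ra\ge\varkappa\,\cE(u)\qquad\text{if $P=0$}.
\end{equation}
We abbreviate $l:=\log(1/[P])$, and we assume that $[P]>0$ is small.

\begin{lemma}\label{L:low}
If $\|u\|_4\le\rho_3$ and $I(u)\le\max\{0,I(0)\}+[P]^2$, then
\[
\cE(u)\lesssim[P]^2l,\qquad\|u\|_\infty\lesssim[P]\,l,\qquad\|w(u)\|\lesssim[P]\,l^{1/2},\qquad -I(u)\lesssim[P]^2l .
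\]
\end{lemma}

\begin{proof}
Since $|I(0)|\lesssim[P]^2$, the estimates \eqref{coer} and \eqref{BG} give
\[
\cE(u)\lesssim[P]\big(\cE(u)\log(2+1/\cE(u))\big)^{1/2}+[P]^2 .
\]
Either $\cE(u)\le[P]^2$, or the logarithm is $O(l)$. In both cases $\cE(u)\lesssim[P]^2l$. The remaining bounds follow from \eqref{BG}, \eqref{west} and \eqref{coer}.
\end{proof}

The same bound on the deflection holds for all small surfaces of nonpositive energy, whether or not they are steady.

\begin{prop}\label{P:dyn}
If $\eta\in\bX$, $\|\eta\|$ is sufficiently small, and $J(\eta)\le0$, then \eqref{plog} holds.
\end{prop}

\begin{proof}
Differentiating \eqref{Had} and \eqref{fix}, we find
\[
L''(\eta)[v,v]=\tfrac12\la q,M''[v,v]q\ra-\big\la M'[v]q,\big(1+\cP(M-{\rm Id})\big)^{-1}\cP M'[v]q\big\ra .
\]
As $\|p\|_\infty\lesssim\|\eta\|$, this differs from $L''(0)[v,v]$ by $O(\|\eta\|\,\|v\|_{H^1}^2)$. Likewise, $B''(\eta)[v,v]-B''(0)[v,v]=O(\|\eta\|\,\|v\|_{H^2}^2)$. By \eqref{Lam}, it follows that $J''(\eta)[v,v]\gtrsim\|v\|_{H^2}^2$ if $\Pi v=0$ and $\|\eta\|$ is small.

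Write $\eta=u+w$. Since $w(u)$ is a critical point of $J(u+\cdot)$ on $(1-\Pi)\bX$, we obtain
\[
0\ge J(\eta)\ge I(u)+C^{-1}\|w-w(u)\|_{H^2}^2 .
\]
Lemma~\ref{L:low} and the embedding $H^2\subset L^\infty$ now give \eqref{plog}.
\end{proof}

\begin{rem}\label{R:dyn}
Let $\gamma=0$, and consider the time-dependent problem with a load moving at speed $c\le c_*$. Let $\xi$ be the trace of the velocity potential on the surface. In the frame of the load, the Hamiltonian is
\[
\tfrac12\la\xi,G(\eta)\xi\ra-c\la\xi,\p_1\eta\ra+B(\eta)+\tfrac12\|\eta\|_2^2+\la P,\eta\ra,
\]
and it is at least $J(\eta)$. Take a solution which starts from rest, conserves the Hamiltonian and has $\eta(t)\in\bX$. Then $J(\eta(t))\le0$. Hence \eqref{plog} holds, with a constant independent of time, for as long as $\eta(t)$ stays in a fixed small ball of $W^{4,4}$. We do not prove that it stays there.
\end{rem}

We can now prove the main results.

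\begin{proof}[Proof of Theorem~\ref{MT1}]
Fix small $\gamma$ and $\e$, and let $(u_n)$ be the sequence of Lemma~\ref{L:PS}. By \eqref{Nehari},
\[
\e^2|u_n|_\e^2\lesssim\|u_n\|_4^4+o(1)\le\|u_n\|_\infty^2\|u_n\|_2^2+o(1),
\]
so $\liminf\|u_n\|_\infty>0$. The functional $I$ is invariant under translations, and we may assume that $\liminf|u_n(0)|>0$. Along a subsequence, $u_n\rightharpoonup u$ in $\bE$. Point evaluation is continuous on $\bE$, hence $u\ne0$.

The functions $\eta_n:=u_n+w(u_n)$ are bounded in $H^4$. By \eqref{GN} and \eqref{west} they satisfy $\|\eta_n\|\lesssim\e^{1/2}$, and by Proposition~\ref{P:red} we have $\Lambda_c\eta_n+N(\eta_n)\to0$ in $L^2$. Lemma~\ref{L:limit} yields a localised wave of finite energy whose profile $\eta$ satisfies $\|\eta\|\lesssim\e^{1/2}$ and $\Pi\eta=u\ne0$. This wave is a lump.

Being a small solution in $\bX$, the profile has the form $\eta=u+w(u)$ with $I'(u)=0$. As $|u|_\e\le R_0$, we have $\cE(u)\lesssim\e^2$. The remaining upper bounds then follow from \eqref{norms}, \eqref{BG} and \eqref{west}. Finally, \eqref{Nehari} and \eqref{GN} give
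\[
\la\Lambda_cu,u\ra\lesssim\|u\|_4^4\lesssim\|u\|_2^2\,\la\Lambda_cu,u\ra,
\]
so that $\|\eta\|_2\ge\|u\|_2\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
(i) Suppose that there is a lump with $\|\eta\|\le\rho_0$. Then $\eta\in\bX$ and $p\in L^2$, so $\eta$ solves \eqref{Eq} by Lemma~\ref{L:series}. If $\rho_0$ is small, then $\eta=u+w(u)$ with $\|u\|_4\le\rho_3$ and $I'(u)=0$. By \eqref{coer2} we get $u=0$, and hence $\eta=0$, a contradiction.

(ii) The set $\mathcal U:=\{u\in\bE:\|u\|_4\le\rho_3\}$ is closed in $L^2$. By \eqref{coer}, the continuous functional $I$ is bounded below on $\mathcal U$. By Lemma~\ref{L:low}, if $[P]$ is small, every minimising sequence eventually satisfies $\|u_n\|_4\le\rho_3/2$. Ekeland's variational principle therefore provides a minimising sequence with $I'(u_n)\to0$ in $L^2$.

By Lemma~\ref{L:low}, the functions $\eta_n:=u_n+w(u_n)$ are small in $W^{4,4}$ and satisfy \eqref{plog} for large $n$. Lemma~\ref{L:limit} gives a localised wave whose profile satisfies \eqref{plog}. If $c<c_*$, then $\e^2\|u_n\|_2^2\lesssim\cE(u_n)$. So $(\eta_n)$ is bounded in $H^4$, and the wave has finite energy.

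(iii) In this part constants may also depend on $P_0$ and $\gamma$. For $\beta\in(0,1)$, define $u\in\bE$ by
\[
\widehat A(k):=-\beta\tau\,\widehat{P_0}(k_*+k)\,|k|^{-2}\quad\text{for $\tau\le|k|\le\delta$},
\]
and $\widehat A:=0$ elsewhere. Since $\widehat{P_0}(k_*)\ne0$, for small $\tau$ we have
\[
Y:=\int_{\tau\le|k|\le\delta}|\widehat{P_0}(k_*+k)|^2|k|^{-2}\dd k\simeq\log(1/\tau).
\]
Moreover,
\[
\la P,u\ra=-\beta\tau^2Y,\qquad \|\nabla A\|_2^2=\beta^2\tau^2Y,\qquad \|A\|_4\lesssim\|\widehat A\|_{4/3}\lesssim\tau^{1/2}.
\]
As $\e=0$, the upper bound in \eqref{coer} gives $I(u)\le(C\beta^2-\beta)\tau^2Y+C\tau^2$. Fixing a small $\beta$, we conclude that
\[
\inf_{\mathcal U}I\le-C^{-1}\tau^2\log(1/\tau)
\]
for small $\tau$.

Consider the minimising sequence from (ii). The lower bound in \eqref{coer} gives $\la P,u_n\ra\le I(u_n)+C\tau^2$. Lemma~\ref{L:low} gives $|\la P,w(u_n)\ra|\lesssim\tau^2(\log(1/\tau))^{1/2}$. Since $\eta_n\rightharpoonup\eta$ in $L^4$ and $P\in L^{4/3}$, we obtain
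\[
\tau\|P_0\|_1\|\eta\|_\infty\ge-\la P,\eta\ra\gtrsim\tau^2\log(1/\tau)
\]
for small $\tau$, which is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} R.~Ahmad and M.~D.~Groves, \emph{Spatial dynamics and solitary hydroelastic surface waves}, Water Waves 6 (2024), 5--47.

\bibitem{AGN} R.~Ahmad, M.~D.~Groves and D.~Nilsson, \emph{A resonant Lyapunov centre theorem with an application to doubly periodic travelling hydroelastic waves}, arXiv:2307.07194.

\bibitem{BG} H.~Brezis and T.~Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BGSW} B.~Buffoni, M.~D.~Groves, S.~M.~Sun and E.~Wahl\'en, \emph{Existence and conditional energetic stability of three-dimensional fully localised solitary gravity-capillary water waves}, J. Differential Equations 254 (2013), 1006--1096.

\bibitem{BGW18} B.~Buffoni, M.~D.~Groves and E.~Wahl\'en, \emph{A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension}, Arch. Ration. Mech. Anal. 228 (2018), 773--820.

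\bibitem{BGW22} B.~Buffoni, M.~D.~Groves and E.~Wahl\'en, \emph{Fully localised three-dimensional gravity-capillary solitary waves on water of infinite depth}, J. Math. Fluid Mech. 24 (2022), 55.

\bibitem{CS} W.~Craig and C.~Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

\bibitem{F} R.~Farwig, \emph{Weighted $L^q$-Helmholtz decompositions in infinite cylinders and in infinite layers}, Adv. Differential Equations 8 (2003), 357--384.

\bibitem{GHW} M.~D.~Groves, B.~Hewer and E.~Wahl\'en, \emph{Variational existence theory for hydroelastic solitary waves}, C. R. Math. Acad. Sci. Paris 354 (2016), 1078--1086.

\bibitem{GH} M.~D.~Groves and J.~Horn, \emph{A variational formulation for steady surface water waves on a Beltrami flow}, Proc. R. Soc. A 476 (2020), 20190495.

\bibitem{GS} M.~D.~Groves and S.-M.~Sun, \emph{Fully localised solitary-wave solutions of the three-dimensional gravity-capillary water-wave problem}, Arch. Ration. Mech. Anal. 188 (2008), 1--91.

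\bibitem{GW} M.~D.~Groves and E.~Wahl\'en, \emph{Fully localised three-dimensional solitary water waves on Beltrami flows with strong surface tension}, arXiv:2511.16843.

\bibitem{LW} E.~Lokharu and E.~Wahl\'en, \emph{A variational principle for three-dimensional water waves over Beltrami flows}, Nonlinear Anal. 184 (2019), 193--209.

\bibitem{MP} B.-V.~Matioc and E.~I.~P\u ar\u au, \emph{Steady periodic hydroelastic waves in polar regions}, arXiv:2402.03857.

\bibitem{MeW} Y.~Meng and Z.~Wang, \emph{Hydroelastic lumps in shallow water}, arXiv:2111.03269.

\bibitem{MW} P.~A.~Milewski and Z.~Wang, \emph{Three dimensional flexural-gravity waves}, Stud. Appl. Math. 131 (2013), 135--148.

\bibitem{NWHM} W.~S.~Nugroho, K.~Wang, R.~J.~Hosking and F.~Milinazzo, \emph{Time-dependent response of a floating flexible plate to an impulsively started steadily moving load}, J. Fluid Mech. 381 (1999), 337--355.

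\bibitem{PD} E.~I.~P\u ar\u au and F.~Dias, \emph{Nonlinear effects in the response of a floating ice plate to a moving load}, J. Fluid Mech. 460 (2002), 281--305.

\bibitem{PV} E.~I.~P\u ar\u au and J.-M.~Vanden-Broeck, \emph{Three-dimensional waves beneath an ice sheet due to a steadily moving pressure}, Phil. Trans. R. Soc. A 369 (2011), 2973--2988.

\bibitem{PT} P.~I.~Plotnikov and J.~F.~Toland, \emph{Modelling nonlinear hydroelastic waves}, Phil. Trans. R. Soc. A 369 (2011), 2942--2956.

\bibitem{SHKL} V.~A.~Squire, R.~J.~Hosking, A.~D.~Kerr and P.~J.~Langhorne, \emph{Moving Loads on Ice Plates}, Kluwer, Dordrecht, 1996.

\bibitem{T} J.~F.~Toland, \emph{Steady periodic hydroelastic waves}, Arch. Ration. Mech. Anal. 189 (2008), 325--362.

\bibitem{TPVM} O.~Trichtchenko, E.~I.~P\u ar\u au, J.-M.~Vanden-Broeck and P.~A.~Milewski, \emph{Solitary flexural-gravity waves in three dimensions}, Phil. Trans. R. Soc. A 376 (2018), 20170345.

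\bibitem{W} M.~Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
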